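\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[prop]{Construction}
\newtheorem{ex}[prop]{Example}
\newtheorem*{conv*}{Conventions}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\numberwithin{equation}{section}

\begin{document}
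\centerline{\bf ITERATED COX RINGS OF $\mathbf{SL_2}$-THREEFOLDS AND DERIVED SERIES}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Vezier's bounds on the length of the iteration of Cox rings of a normal $\SL_2/F$-embedding, where $F$ is a finite subgroup. All the iterated Cox rings are obtained from one explicit factorial algebra by taking invariants along a derived series. This yields a single inequality that covers every $F$. Finally, we show that this inequality is sharp for every $F$.
\end{abstract}

\section{Introduction}

An \textit{almost homogeneous $\SL_2$-threefold} is a normal variety $X$ on which $G:=\SL_2$ acts with an open orbit $G/F$, where $F$ is finite. One also calls $X$ a \textit{normal $G/F$-embedding}. These threefolds are basic examples of varieties of complexity one. They were classified in combinatorial terms by Luna and Vust (\cite{LV}), Moser-Jauslin (\cite{MJ}) and Timashev (\cite{Tim}).

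Consider a normal variety $Z$ with finitely generated class group and only constant units. Its \textit{Cox sheaf} is a graded algebra $\Rr_Z=\bigoplus_{[D]\in\Cl(Z)}\Oo_Z(D)$, whose global sections form the \textit{Cox ring} $\Cox(Z)$. If this ring is finitely generated, we get two new normal varieties: the \textit{characteristic space} $\hat Z:=\Spec_Z\Rr_Z$ and the \textit{total coordinate space} $\tilde Z:=\Spec\Cox(Z)$. The \textit{iteration of Cox rings}, introduced by Arzhantsev, Braun, Hausen and Wrobel (\cite{ABHW}), repeats this construction as long as it makes sense. Starting from $\tilde X^{(0)}=\hat X^{(0)}=X$, let $\tilde X^{(i+1)}$ be the total coordinate space of $\tilde X^{(i)}$, and $\hat X^{(i+1)}$ the characteristic space of $\hat X^{(i)}$. The \textit{length} of the iteration is the least $m$ such that $\Cl(\tilde X^{(m)})=0$, and $\Oo(\tilde X^{(m)})$ is then the (factorial) \textit{master Cox ring}.

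Vezier proved that $m\leq 4$ for almost homogeneous $\SL_2$-threefolds, and gave a bound for each type of subgroup $F$ (\cite[Sec.~4.4]{Vez}). Our purpose is to give a simpler proof of this result. The other topics of that paper (singularities, unipotent quotients, generators and relations) are not discussed here. For a group $\Gamma$ with derived series $(\Dd^i\Gamma)_{i\geq0}$, let $\delta(\Gamma)$ be the least $i$ such that $\Dd^i\Gamma=\Dd^{i+1}\Gamma$. Let $\bar F$ be the image of $F$ in $\PGL_2$.

\begin{prop*}
The iteration of Cox rings of $X$ reaches a finitely generated factorial ring, and its length satisfies $m\leq\delta(\bar F)+1\leq 4$.
\end{prop*}

\noindent The complete statement is Proposition \ref{main}. It includes all of Vezier's bounds, the characterization of the case $m=0$, and the description of $\hat X^{(m)}$. For the quaternion group, the bound drops from $3$ to $2$. Example \ref{sharp} shows that no further improvement is possible for any $F$.

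Two proofs of $m\leq 4$ are given in \cite{Vez}. The first uses the combinatorial classification to attach to $X$ a surface with a torus action, and then applies the computation of iterated Cox rings of trinomial varieties by Hausen and Wrobel (\cite{HW}). The second gives the finer bounds. It takes the finiteness of the iteration from \cite[Sec.~3.5]{VezEq} and follows a tower of finite covers of $X$ one step at a time, by means of a ramification formula, four lemmas on class groups, and a discussion of the possible chains of subgroups of $F$.

We use none of these results. Instead, we build at the outset a variety lying above the whole tower. We normalize $X$ in the field $k(G)$, and take the torsor $V$ under a torus $\TT$ defined by the boundary divisors of this normalization. Then $V$ is factorial and, away from codimension two, $X$ is its quotient by $H=\TT\rtimes F$ (Section \ref{SecThreefolds}). By a descent lemma (Section \ref{SecQuot}), the iteration follows the derived series of a quotient of $H$. As $H$ is an extension of $\bar F$ by an abelian group, the bound follows (Section \ref{SecIter}).

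Several ingredients come from earlier work. Lemma \ref{descent} is a variant of results of Arzhantsev and Gaifullin (\cite[Thm~3.1, Prop.~3.5]{AG}), and rests on the usual descent of line bundles (\cite[Prop.~4.2]{KKV}). The link between iteration and derived series appears in \cite{ABHW} and \cite{Braun}, where the group is assembled from an iteration already known to exist. For klt singularities, Braun and Moraga (\cite{BM}) construct a factorial cover dominating the iteration, and bound the length by means of an abelian normal subgroup of the regional fundamental group. Lemma \ref{fg} is a special case of a theorem of Knop (\cite{Knop}); we prove it directly by the method of $U$-invariants, used for Cox rings in \cite{Pon} and \cite{VezEq}. What we add is the explicit pair $(V,H)$, obtained from a cover that is allowed to ramify, and the observation that it gives existence, finiteness and all the bounds at once.

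\begin{conv*}
The base field $k$ is algebraically closed of characteristic zero. Varieties are integral and separated, and points are closed. An open subset is \textit{big} if its complement has codimension $\geq2$.

Algebraic groups are affine, and $X^*(H)$ is the character group of $H$. The derived subgroup of an algebraic group is closed (\cite[2.3]{Borel}). \textit{Reductive} groups are not assumed to be connected. Their rational representations are semisimple, and taking their invariants preserves finite generation of algebras (Hilbert's theorem). A \textit{geometric quotient} by a reductive group $H$ is an affine invariant morphism $q:V\to Z$ such that $\Oo_Z=(q_*\Oo_V)^H$ and each fiber is one orbit. Such a morphism sends closed $H$-stable subsets to closed subsets. For a closed reductive subgroup $K\subset H$, we then write $V/K:=\Spec_Z(q_*\Oo_V)^K$.
\end{conv*}

\section{Cox rings of geometric quotients}\label{SecQuot}

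\subsection{Cox sheaves and characteristic spaces}

Let $Z$ be a normal variety with $\Oo(Z)^*=k^*$ and $\Cl(Z)$ finitely generated. We need three basic facts from \cite[Sec.~1.4--1.6]{ADHL}.
\begin{itemize}
\item[(C1)] A normal variety and any of its big open subsets have the same units and the same class group. If $Z^\circ\subset Z$ is big, then $\Rr_{Z^\circ}$ is the restriction of $\Rr_Z$, and $\Cox(Z^\circ)=\Cox(Z)$.
\item[(C2)] If $\Cox(Z)$ is finitely generated, then $\tilde Z$ is a normal variety containing $\hat Z$ as a big open subset.
\item[(C3)] Suppose that $Z$ is smooth. Then $\hat Z$ is a torsor over $Z$ under a diagonalizable group, hence is smooth. Moreover, $\Rr_Z$ is, up to isomorphism, the only commutative graded $\Oo_Z$-algebra $\bigoplus_{c\in\Cl(Z)}\Ll_c$ in which $\Ll_0=\Oo_Z$, each $\Ll_c$ is invertible of class $c$, and the products $\Ll_c\otimes\Ll_{c'}\to\Ll_{c+c'}$ are isomorphisms.
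\end{itemize}
The last assertion restates the definition of $\Rr_Z$. Indeed, take a finitely generated group $\Lambda$ of divisors mapping onto $\Cl(Z)$, and choose isomorphisms $\Oo_Z(D)\simeq\Ll_{[D]}$ for $D$ in a basis of $\Lambda$. They extend to a surjection of algebras $\bigoplus_{D\in\Lambda}\Oo_Z(D)\to\bigoplus_c\Ll_c$ that identifies the summands attached to linearly equivalent divisors. This is the presentation of $\Rr_Z$ in \cite[1.4.2.1]{ADHL}.

\subsection{Quotients of a factorial variety}

\begin{lem}\label{descent}
Let $V$ be a smooth variety with $\Cl(V)=0$ and $\Oo(V)^*=k^*$. Let $q:V\to Z$ be a geometric quotient by a reductive group $H$, with $Z$ smooth. Denote by $N$ the smallest closed subgroup of $H$ containing the stabilizers of all points of $V$, and set $H^+:=N\cdot[H,H]$. Then $\Oo(Z)^*=k^*$, and
\[
\Cl(Z)\simeq X^*(H/H^+),\qquad \hat Z\simeq V/H^+,\qquad \Cox(Z)\simeq\Oo(V)^{H^+}.
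\]
\end{lem}

\begin{proof}
The claim on units is clear. The group $H/H^+$ is commutative and reductive, hence diagonalizable. Its character group $M$ is finitely generated, and consists of the characters of $H$ that are trivial on every stabilizer. For $\chi\in X^*(H)$, let $\Ll_\chi\subset q_*\Oo_V$ be the sheaf of functions satisfying $f(hv)=\chi(h)f(v)$. Then
\begin{equation}\label{eq:decomp}
(q_*\Oo_V)^{H^+}=\bigoplus_{\chi\in M}\Ll_\chi .
\end{equation}
If $f\in\Ll_\chi(\Omega)$ vanishes nowhere on $q^{-1}(\Omega)$, then $f$ is a basis of $\Ll_\chi$ over $\Omega$, since the quotient of any other section by $f$ is invariant.

Let $\chi\in M$ and $v\in V$, and let $\Omega$ be an affine neighborhood of $q(v)$. The formula $hv\mapsto\chi(h)$ defines a regular function on the orbit $Hv$, which is closed in the affine variety $q^{-1}(\Omega)$. By reductivity, this function extends to some $f\in\Ll_\chi(\Omega)$. The zero set of $f$ has closed image in $\Omega$, and this image avoids $q(v)$. After shrinking $\Omega$, the function $f$ therefore vanishes nowhere. It follows that the summands of \eqref{eq:decomp} are invertible, and that the products $\Ll_\chi\otimes\Ll_{\chi'}\to\Ll_{\chi\chi'}$ are isomorphisms. By (C3), it remains to show that the homomorphism
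\[
M\to\Pic(Z)=\Cl(Z),\qquad \chi\mapsto[\Ll_\chi]
\]
is bijective.

A global basis of $\Ll_\chi$ is a unit on $V$, hence a constant, which forces $\chi=1$. This gives injectivity. Now let $D$ be a divisor on $Z$, and write $q^*D=\divi(f)$ with $f\in k(V)^*$. As $q^*D$ is $H$-stable and the units of $V$ are constant, $f$ is semi-invariant of some weight $\chi\in X^*(H)$. If $g$ is an equation of $D$ on an open subset $\Omega$, then $f/g$ is a nowhere vanishing element of $\Ll_\chi(\Omega)$. Since such subsets cover $Z$, the character $\chi$ is trivial on every stabilizer, and $\Ll_\chi=f\cdot\Oo_Z(D)$. This gives surjectivity.
\end{proof}

\section{Almost homogeneous $\SL_2$-threefolds}\label{SecThreefolds}

\subsection{Generalities}

Let $B\subset G$ be the group of upper triangular matrices, and $U$ its unipotent radical. The algebra $\Oo(G)$ is factorial, with constant units. For the action by left translations we have $\Oo(G)^U=k[a,b]$, where $a,b$ are the entries of the second row. The $B$-eigenvectors in $\Oo(G)$ are thus the non-zero binary forms in $a,b$.

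Fix a normal $G/F$-embedding $X$, and let $\nu:W\to X$ be its normalization in the Galois extension $k(G)$ of $k(X)$. Then $\nu^{-1}(G/F)=G$. By the universal property of normalization, the left translations by $G$ and the right translations by $F$ extend to commuting actions on $W$. For each subgroup $F'\subset F$, the quotient $W/F'$ is a normal $G/F'$-embedding, finite over $X$, and $W/F=X$.

The complement of an affine open subset of a variety has pure codimension one. Hence $W\setminus G$ is the union of a finite, possibly empty, family of prime divisors $(D_\sigma)_{\sigma\in\Sigma}$. Let $v_\sigma$ be the corresponding valuations of $k(G)$. The group $F$ permutes the $D_\sigma$, while the connected group $G$ preserves each of them. Since right translation by $-1$ is also a left translation, we obtain that
\begin{equation}\label{eq:center}
F\cap\{\pm1\}\ \text{acts trivially on}\ \Sigma .
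\end{equation}

Remove from $X$ the images of the singular loci of the finitely many varieties $W/F'$. This leaves a big open subset $X^\circ$ containing $G/F$. Set $W^\circ:=\nu^{-1}(X^\circ)$. All the varieties $W^\circ/F'$, including $W^\circ$ and $X^\circ$, are smooth.

\subsection{A factorial variety over $X$}

\begin{cons}\label{cons}
Take variables $t=(t_\sigma)_{\sigma\in\Sigma}$, and set
\[
\Aa:=\bigoplus_{d\in\ZZ^\Sigma}\Oo_{W^\circ}\Big(\sum_\sigma d_\sigma D_\sigma\Big)\,t^d\ \subset\ k(G)[t^{\pm1}],\qquad V:=\Spec_{W^\circ}\Aa .
\]
The grading makes $V$ a Zariski locally trivial torsor over $W^\circ$ under the torus $\TT:=\GG_m^\Sigma$. In particular, $V$ is a smooth variety. Let $F$ act on $k(G)[t^{\pm1}]$ through its action on $k(G)$, permuting the $t_\sigma$ as it permutes the $D_\sigma$. This preserves $\nu_*\Aa$, and so lifts the $F$-action from $W^\circ$ to $V$. We obtain an action on $V$ of the group
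\[
H:=\TT\rtimes F,
\]
where $F$ permutes the factors of $\TT$. Dividing by $\TT$ and then by $F$, we see that $V\to W^\circ\to X^\circ$ is a geometric quotient by $H$.

Every closed subgroup $K\subset H$ is reductive, because its neutral component is a torus. As $\TT$ acts freely, $K$ acts with finite stabilizers, so all its orbits are closed. Hence $V\to V/K$ is also a geometric quotient.
\end{cons}

\begin{lem}\label{factorial}
We have $\Cl(V)=0$ and $\Oo(V)^*=k^*$.
\end{lem}

\begin{proof}
The preimage of $G$ in $V$ is $G\times\TT$, whose coordinate algebra $\Oo(G)[t^{\pm1}]$ is factorial. Thus $\Cl(V)$ is generated by the preimages $E_\sigma$ of the $D_\sigma$, which are prime divisors. If $z$ is a local equation of $D_\sigma$, then $z^{-1}t_\sigma$ is a local unit of $\Aa$. Hence $\divi(t_\sigma)=E_\sigma$, and $\Cl(V)=0$. A unit of $V$ restricts to a unit $ct^d$ of $G\times\TT$, with $c\in k^*$. Its divisor $\sum d_\sigma E_\sigma$ is zero, so $d=0$.
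\end{proof}

\subsection{The algebra $\Oo(V)$}

\begin{lem}\label{fg}
The $k$-algebra $R:=\Oo(V)$ is finitely generated.
\end{lem}

\begin{proof}
By construction, $R=\bigoplus_dR_d\,t^d$, where
\[
R_d:=\{f\in\Oo(G)\ ;\ v_\sigma(f)\geq-d_\sigma\ \text{for all}\ \sigma\}.
\]
The $v_\sigma$ are $G$-invariant, so each $R_d$ is a $G$-submodule of $\Oo(G)$. Thus $G$ acts rationally on $R$, fixing the $t_\sigma$. For a non-zero $f\in\Oo(G)$, set $f^\sharp:=f\prod_\sigma t_\sigma^{-v_\sigma(f)}\in R$. We have $(fg)^\sharp=f^\sharp g^\sharp$, and any non-zero $ft^d\in R$ is the product of $f^\sharp$ and a monomial in the $t_\sigma$ with non-negative exponents. Since binary forms split into linear factors, every $B$-eigenvector $ft^d\in R$ is a scalar multiple of a product of elements $t_\sigma$ and $\ell^\sharp$, with $\ell$ non-zero in $L:=ka\oplus kb$.

Let $\mu_\sigma:=\min(v_\sigma(a),v_\sigma(b))$, which is the minimum of $v_\sigma$ on $L$. The condition $v_\sigma(\ell)>\mu_\sigma$ defines a proper subspace of the plane $L$. Hence $\ell^\sharp=\ell t^{-\mu}$ for all $\ell$ outside finitely many lines, and so the $\ell^\sharp$ all lie in a finite-dimensional $G$-submodule of $R$. This submodule and the $t_\sigma$ generate a $G$-stable subalgebra that contains the $B$-eigenvectors of every $R_d\,t^d$. A rational $G$-module is generated by its $B$-eigenvectors, so this subalgebra is $R$.
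\end{proof}

\section{Iterated Cox rings of an almost homogeneous $\SL_2$-threefold}\label{SecIter}

Let $N\subset H$ be the smallest closed subgroup containing the stabilizers of all points of $V$. It is normal in $H$. For $i\geq0$, let $H_i\subset H$ be the preimage of $\Dd^i(H/N)$. These are closed normal subgroups containing $N$, and
\[
H_0=H,\qquad H_{i+1}=N\cdot[H_i,H_i].
\]

\subsection{Description of the iterated Cox rings}

\begin{prop}\label{tower}
For every $i\geq0$, the varieties $\hat X^{(i)}\subset\tilde X^{(i)}$ are defined and have only constant units. The preimage of $X^\circ$ in $\hat X^{(i)}$ is $V/H_i$. It is smooth, and big in $\tilde X^{(i)}$. Moreover,
\[
\Cl(\tilde X^{(i)})\simeq X^*(H_i/H_{i+1}),\qquad \Cox(\tilde X^{(i)})\simeq R^{H_{i+1}},
\]
and both are finitely generated.
\end{prop}

\begin{proof}
We argue by induction, starting from $V/H_0=X^\circ$. Suppose that $\hat X^{(i)}$ and $\tilde X^{(i)}$ are defined, and that $Z:=V/H_i$ is as stated. Since $N\subset H_i$, each point of $V$ has the same stabilizer in $H_i$ as in $H$. By Lemma \ref{factorial}, we may apply Lemma \ref{descent} to $V\to Z$, and we have $H_i^+=H_{i+1}$. Together with (C1), this gives the claims on the units, the class group and the Cox ring, as well as $\hat Z\simeq V/H_{i+1}$.

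The algebra $R^{H_{i+1}}$ is finitely generated, by Lemma \ref{fg} and Hilbert's theorem. Hence $\hat X^{(i+1)}\subset\tilde X^{(i+1)}=\tilde Z$ are defined. The preimage of $Z$ in $\hat X^{(i+1)}$ is $\hat Z$ by (C1). It is big in $\tilde Z$ by (C2), and smooth by (C3).
\end{proof}

\subsection{Length of the iteration}

\begin{prop}\label{main}
Let $X$ be a normal $G/F$-embedding. Its iteration of Cox rings ends with a finitely generated factorial master Cox ring, and has length
\[
m=\delta(H/N)\leq\delta(\bar F)+1\leq4 .
\]
In more detail:
\begin{enumerate}
\item[(i)] The length is bounded as in the following table.
\begin{center}\upshape
\begin{tabular}{|l|l|c|}
\hline
$F$ & $\bar F$ & bound $\delta(\bar F)+1$\\
\hline\hline
cyclic of order $\leq2$ & trivial & $1$\\
binary icosahedral & $A_5$ & $1$\\
cyclic of order $\geq3$ & cyclic, non-trivial & $2$\\
binary dihedral of order $8$ & $(\ZZ/2\ZZ)^2$ & $2$\\
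binary dihedral of order $4n\geq12$ & dihedral of order $2n$ & $3$\\
binary tetrahedral & $A_4$ & $3$\\
binary octahedral & $S_4$ & $4$\\
\hline
\end{tabular}
\end{center}
\item[(ii)] We have $m=0$ if and only if $X=G/F$ and $F$ is trivial or binary icosahedral.
\item[(iii)] There is an almost homogeneous $G$-threefold $X'$ such that $\Cl(X')$ is torsion-free and $\hat X^{(m)}$ is the characteristic space of $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
The groups $H_i/H_{i+1}$ are diagonalizable. By Proposition \ref{tower}, we therefore have $\Cl(\tilde X^{(i)})=0$ if and only if $H_i=H_{i+1}$. Hence $m=\delta(H/N)\leq\delta(H)$, provided the latter is finite.

By \eqref{eq:center}, the kernel of the projection $H\to\bar F$ is the abelian group $A:=\TT\times(F\cap\{\pm1\})$. Let $s:=\delta(\bar F)$. The groups $\Dd^sH$ and $\Dd^{s+2}H$ have the same image in $\bar F$, so
\[
\Dd^sH\subset A\cdot\Dd^{s+2}H .
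\]
Thus $\Dd^sH/\Dd^{s+2}H$ is abelian, which means that $\Dd^{s+1}H=\Dd^{s+2}H$. This proves $\delta(H)\leq s+1$.

(i) The first two columns are the classical list of finite subgroups of $G$ (\cite[4.4]{Springer}). The third follows because $A_5$ is perfect, dihedral groups have a cyclic derived subgroup, and the derived series of $S_4$ is $S_4\supset A_4\supset(\ZZ/2\ZZ)^2\supset1$.

(ii) If $X\neq G/F$, the complement of the affine open subset $G/F$ contains a prime divisor. This divisor is not principal, since the units of $G/F$ are constant. Hence $m\geq1$. If $X=G/F$, then $V=G$, $H=F$ and $N=1$, so $m=\delta(F)$. This vanishes exactly when $F$ is perfect, that is, trivial or binary icosahedral.

(iii) Let $F'$ be the image of $H_m$ in $F$. Set $X':=W/F'$ and $K:=\TT\cdot H_m=\TT\rtimes F'$. Then $V/K=W^\circ/F'$ is a smooth big open subset of $X'$, and $K/H_m$ is a torus, being a quotient of $\TT$. We apply Lemma \ref{descent} to $K$, which contains $N$. As $K/H_m$ is abelian, we have
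\[
H_m\supset K^+\supset H_m^+=H_{m+1}=H_m .
\]
So $\Cl(X')\simeq X^*(K/H_m)$ is torsion-free, $\Cox(X')\simeq R^{H_m}$, and $V/H_m$ is the characteristic space of $W^\circ/F'$. Consequently, $\hat X'$ and $\hat X^{(m)}$ are normal varieties, affine over $X$, and in each of them the preimage of $X^\circ$ is the big open subset $V/H_m$. By normality, both are the relative spectrum over $X$ of the direct image of $\Oo_{V/H_m}$. Hence they are isomorphic.
\end{proof}

\subsection{Sharpness of the bounds}

\begin{ex}\label{sharp}
For every $F$, some normal $G/F$-embedding has $m=\delta(\bar F)+1$. If $F$ is binary tetrahedral or binary octahedral, take $X=G/F$. As seen above, $m=\delta(F)$, which equals $3$ or $4$ respectively.

For the other groups, consider the smooth quadric $Q$ of equation $\det g=z^2$ in the space $\PP^4$ of pairs $[g:z]$, where $g$ is a $2\times2$ matrix. It contains $G$ as the open subset $z\neq0$, and left and right translations extend to $Q$. The boundary $\{z=0\}$ is $\PP^1\times\PP^1$, with $G$ acting on the first factor and $F$ on the second. Choose a free $\bar F$-orbit $P\subset\PP^1$, and blow up the disjoint lines $\PP^1\times\{p\}$, $p\in P$. An element of $F\setminus\{\pm1\}$ sends each exceptional divisor to a different one. The element $-1$ acts on $Q$ by $[g:z]\mapsto[g:-z]$. It thus has eigenvalues $1$ and $-1$ on the normal bundle of each line, and acts non-trivially on each exceptional divisor.

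Remove from the blow-up the strict transform of the boundary, and the points with non-trivial stabilizer in $F$. We get a smooth quasi-projective $G$-embedding $W$ that meets every exceptional divisor, and on which $F$ acts freely. For $X:=W/F$, we have $\Sigma=P$ and $N=1$. Hence $m=\delta(H)$, where $H=\GG_m^P\rtimes F$.
\begin{itemize}
\item If $\bar F$ is trivial or $A_5$, then $m\geq1$ because $X\neq G/F$.
\item If $\bar F$ is abelian and non-trivial, then $H$ is solvable and not abelian, so $m\geq2$.
\item If $\bar F$ is dihedral of order $\geq6$, then $H$ is solvable. Its derived subgroup contains the subtorus $[\TT,F]=\{\tau\ ;\ \prod_p\tau_p=1\}$, and an element of $[F,F]$ that permutes $P$ non-trivially. This element does not centralize the subtorus, so $m\geq3$.
\end{itemize}
\end{ex}

\end{document}
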